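# The Vlasov–Dirac–Benney Equation from Newtonian Particles at Polynomially Small Interaction Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Vlasov–Dirac–Benney equation from Newton's equations for $N$ particles whose interaction range $\ell$ vanishes like a power of $N$. The particles are initially independent, with a smooth and Penrose stable density, and the dynamics has no noise. Earlier joint mean-field and quasi-neutral limits for classical particles required either monokinetic data or a range that decreases at most logarithmically in $N$. We treat smooth short-range potentials and screened Coulomb forces with a cutoff, in every dimension $d\ge2$. The range can be as small as $N^{-1/(2d+4)+o(1)}$. For a smaller power, the cutoff can be as small as $N^{-1/d+o(1)}$. The force field and all $N$ trajectories converge uniformly. The proof combines a Schauder estimate for the linear response with a law of large numbers that is uniform over the driving field.

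## 1 Introduction

The kinetic description of a plasma rests on two approximations. The mean-field limit replaces a large number of particles by a density. The quasi-neutral limit sends the screening length to zero. Both small parameters are present in the same physical system, so one would like to know in which joint regime the two approximations hold.

We study this question for the system
$$
\dot x_i=v_i,\qquad \dot v_i=-\frac1N\sum_{j\ne i}\nabla W_N(x_i-x_j),\qquad 1\le i\le N, \tag{1}
$$
on $\mathbb T^d\times\mathbb R^d$, where $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, and $W_N$ converges to a Dirac mass. The initial states $z_i=(x_i(0),v_i(0))$ are independent with law $f_0$. Throughout, $f_0$ is a smooth probability density which, with all its derivatives, decays faster than any power of $|v|$. The formal limit is the *Vlasov–Dirac–Benney equation*
$$
\partial_tf+v\cdot\nabla_xf-\nabla_x\rho\cdot\nabla_vf=0,\qquad \rho=\int f\,dv. \tag{2}
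$$

If $W_N$ has range $\ell$, the usual stability estimates for (1) lose a factor of at least $\exp(ct/\ell)$. The initial sampling error is a power of $N$, so these estimates stop at $\ell\approx1/\log N$. Our goal is to justify (2) when $\ell$ is a negative power of $N$.

### 1.1 Screened Coulomb and short-range forces

Fix a radial probability density $\chi\in C_c^\infty(\mathbb R^d)$, and let $\chi_r$ be the periodization of $r^{-d}\chi(\cdot/r)$. For $\varepsilon\ge0$, let $Y_\varepsilon$ be the convolution kernel of $(1-\varepsilon^2\Delta)^{-1}$. It is a probability measure. We take
$$
W_N=Y_\varepsilon*\chi_r*\chi_r,\qquad \ell^2=\varepsilon^2+\sigma r^2,\qquad \sigma=\frac1d\int|x|^2\chi\,dx,
$$
in the regime
$$
\ell\asymp N^{-\gamma},\qquad r\asymp N^{-\beta},\qquad 0<\gamma\le\beta .
$$

When $r\ll\varepsilon$, system (1) describes ions of radius $r$ whose Coulomb force is screened at the Debye length $\varepsilon$. When $\varepsilon=0$, the potential is a fixed smooth bump rescaled to range $r$.

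Write $\mu_N(t)$ for the empirical measure and $\rho_N(t)$ for its spatial marginal. Since $\nabla W_N(0)=0$, every particle moves in the field $E_N=-\nabla W_N*\rho_N$.

### 1.2 Related work

For a fixed smooth potential, the mean-field limit is due to Braun and Hepp [2] and Dobrushin [4]. Hauray and Jabin [14] treated singular forces. For the three-dimensional Coulomb force, Lazarovici and Pickl [16] reached the cutoff $N^{-1/3+o(1)}$, and Feistl-Held and Pickl [6] reached $N^{-5/12+o(1)}$. The cutoff was recently removed by Duerinckx and Jabin [5] in dimension two, and by He and Lin [15] in dimension three for short times. In all these works the Debye length is of order one.

Equation (2) loses a derivative through its force. Its Cauchy problem was studied by Bardos and Besse [1], and it is ill-posed in Sobolev spaces near unstable profiles [11]. Han-Kwan and Rousset [13] proved well-posedness for Penrose stable data, and derived (2) from the screened Vlasov–Poisson equation. Their theorem concerns smooth densities and does not apply to empirical measures.

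Joint limits from classical particles are known in two settings. For monokinetic data, energy methods allow polynomial scalings and lead to fluid equations; see Oelschläger [17], Han-Kwan and Iacobelli [10], and Rosenzweig [18]. For data with a spread of velocities, Griffin-Pickering and Iacobelli [7, 8] derived kinetic Euler-type systems from regularized Coulomb particles. They work near analytic data and need no stability condition, but their Debye length decreases at most like a negative power of $\log N$.

The idea that stability of the limit can replace a Gronwall estimate for particles appears in Caglioti and Rousset [3]. They consider a fixed potential, near a homogeneous equilibrium, over long times.

### 1.3 Our contributions

We prove convergence of (1) to (2) at polynomial scales, for general smooth, inhomogeneous, Penrose stable data. To our knowledge, no such derivation of a quasi-neutral kinetic equation from Newtonian particles was previously available.

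There are two obstacles. First, the linear response of the density has to be inverted, uniformly in $\ell$, in a norm that controls individual trajectories. We straighten the characteristics as in [13], where an $L^2$-based estimate is proved. We then freeze coefficients and bound the resolvent kernel on each dyadic block. Kernel bounds of this kind were used for homogeneous equilibria by Han-Kwan, Nguyen and Rousset [12].

Second, the field depends on the sample, so the law of large numbers does not apply along the true trajectories. Bounding this dependence in absolute value costs $\ell^{-2}$ and brings back the exponential loss. We prove a sampling estimate that holds simultaneously for all small perturbations of the field and gains a power of $N$.

### 1.4 Notation

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\hat g(\xi)=\int e^{-i\xi\cdot v}g(v)\,dv$. Spatial frequencies lie in $2\pi\mathbb Z^d$, and $a(D)$ is the Fourier multiplier with symbol $a$. The norm of $L^p(\mathbb T^d)$ is $\|\cdot\|_p$.

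Let $\Delta_0$ be the spatial mean. For $j\ge1$, let $\Delta_j=\psi(2^{-j}D)$ be the Littlewood–Paley blocks, with $\psi$ supported in $\{1/2\le|\xi|\le2\}$, and let $\tilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$. For $0<\kappa<1$ we use the Besov norm
$$
\|F\|_{\kappa,p}=\sup_{j\ge0}2^{\kappa j}\|\Delta_jF\|_p\asymp\|F\|_p+\sup_{h\ne0}|h|^{-\kappa}\|F(\cdot+h)-F\|_p .
$$
We put $F^*(x)=\sup_{|h|\le Kr}|F(x+h)|$, where $K$ is a sufficiently large constant.

Constants in $\lesssim$ do not depend on $N$. An event has *overwhelming probability* if its complement has probability $O(N^{-M})$ for every $M$.

## 2 Penrose Stable Reference Solutions

For a velocity profile $g$, define
$$
\Lambda_g(z,\theta)=\int_0^\infty e^{-zs}\,s\,\hat g(s\theta)\,ds,\qquad \operatorname{Re}z\ge0,\quad|\theta|=1 .
$$
We call $g$ *$c$-stable* if
$$
|1+\lambda\Lambda_g(z,\theta)|\ge c\qquad\text{for all such }z,\theta\text{ and all }\lambda\in[0,1]. \tag{3}
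$$
This is the Penrose condition of [13], with $\lambda=(1+|\eta|^2)^{-1}$ for the wave vector $\eta$. It holds, for example, uniformly in $x$ for every smooth local Maxwellian, and it persists under small smooth perturbations.

We compare the particles with the solution $f_\ell$ of
$$
\partial_tf_\ell+v\cdot\nabla_xf_\ell+E_\ell\cdot\nabla_vf_\ell=0,\qquad E_\ell=-\nabla(1-\ell^2\Delta)^{-1}\rho_\ell,\qquad f_\ell(0)=f_0, \tag{4}
$$
where $\rho_\ell=\int f_\ell\,dv$. Let $\Phi_{s,t}$ be the characteristic flow that sends a state at time $t$ to the state at time $s$.

**Assumption 1.** There are $T,C_0,c_0>0$ such that, for all small $\ell$, equation (4) has a classical solution on $[0,T]$ with $\|\rho_\ell(t)\|_{C^{d+10}}\le C_0$, and every profile $f_\ell(t,x,\cdot)$ is $c_0$-stable.

The following known result verifies the assumption locally in time.

**Proposition 1** (Han-Kwan and Rousset [13, Theorems 1 and 2]). *Suppose that $f_0(x,\cdot)$ is $c$-stable for every $x$. For each sufficiently large integer $m$ there is $T_1>0$ with the following properties. For $0<\ell\le1$, equation (4) has a solution on $[0,T_1]$. The solutions are bounded in $H^m$ with weight $\langle v\rangle^m$, uniformly in $t$ and $\ell$, and their profiles are $c/2$-stable. As $\ell\to0$, they converge in $L^\infty([0,T_1];L^2)$ to a solution of (2).*

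Under Assumption 1, $E_\ell$ is bounded in $C^{d+9}$. The flow therefore changes velocities by a bounded amount and has bounded derivatives of orders $1,\dots,d+9$. Since $f_\ell(t)=f_0\circ\Phi_{0,t}$, for every $M$ we have
$$
|\nabla_{x,v}^af_\ell|+|\partial_t\nabla_{x,v}^{a'}f_\ell|\lesssim\langle v\rangle^{-M},\qquad a\le d+9,\quad a'\le d+8. \tag{5}
$$
Fix $H>0$ with $\|\nabla E_\ell(t)\|_\infty\le H$ in operator norm, and set $n=\lceil T\sqrt H\rceil$.

## 3 Convergence Rate of the Particle System

We first give a quantitative comparison between (1) and (4). The derivation of (2) follows in Sections 3.1 and 3.2.

**Theorem 2** (Convergence at polynomial scales). *Let Assumption 1 hold, and let $(3n-2)\gamma\le\beta<1/d$. Assume one of the following:*

*(a) $2d\beta+(2n+2)\gamma<1$. In this case set $p=\infty$.*

*(b) $(n+1)\gamma<(1-d\beta)^2/(8d)$. In this case set $p=8d/(1-d\beta)$.*

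*Define*
$$
A=\frac{r}{\ell^2\sqrt{Nr^d}},\qquad b=\ell^2r^2,\qquad \delta_N=r^{-d/p}\,\ell^{1-n}(A+b).
$$
*Then $\delta_N\lesssim N^{-c}\ell r$ for some $c>0$. For every $\kappa>0$, with overwhelming probability,*
$$
\sup_{t\le T}\Big(\|E_N(t)-E_\ell(t)\|_\infty+\max_{i\le N}\big|(x_i,v_i)(t)-\Phi_{t,0}(z_i)\big|\Big)\le N^\kappa\delta_N. \tag{6}
$$

Several comments help to place this result.

1. Up to a logarithm, $A$ is the size of the force fluctuation created by independent particles. In case (a) with $n=1$, the dynamics amplifies this noise by at most $N^\kappa$.

2. The time $T$ need not be small. For every $T$ allowed by Assumption 1 and every $\beta<1/d$, all sufficiently small $\gamma>0$ are admissible.

3. A stability hypothesis is natural here. For unstable profiles, polynomially small perturbations can already destroy the quasi-neutral limit at the level of the Vlasov equation [9].

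4. We do not claim that the exponents are optimal. A formal count of binary collisions gives a velocity diffusion of order $(N\ell^{d+1})^{-1}$, which suggests the threshold $\gamma=1/(d+1)$. We do not reach this value, and we do not remove the cutoff from the screened Coulomb force.

Section 4 proves the theorem from three lemmas, which are proved in the Appendix.

### 3.1 Application to the quasi-neutral limit

The next statement has hypotheses on the initial density only.

**Corollary 3** (Derivation of the Vlasov–Dirac–Benney equation). *Suppose that $f_0(x,\cdot)$ is $c$-stable for every $x$. There are $T=T(f_0)>0$ and a classical solution $f$ of (2) on $[0,T]$, with initial value $f_0$ and characteristic flow $\Psi_t$, such that the following holds. Let $\gamma\le\beta<1/d$, and assume*
$$
2d\beta+4\gamma<1\qquad\text{or}\qquad\gamma<\frac{(1-d\beta)^2}{16d}.
$$
*Draw the initial states from one independent sequence with law $f_0$. Then, almost surely,*
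$$
\sup_{t\le T}\Big(\|E_N(t)+\nabla\rho(t)\|_\infty+\max_{i\le N}\big|(x_i,v_i)(t)-\Psi_t(z_i)\big|+\mathcal W_1\big(\mu_N(t),f(t)\big)\Big)\longrightarrow0,
$$
*where $\mathcal W_1$ is the Wasserstein distance.*

For ions in dimension three, the first condition allows any Debye length $N^{-\gamma}$ with $\gamma<1/10$, with a cutoff smaller by a power of $N$. The second allows any cutoff $N^{-\beta}$ with $\beta<1/3$, which is the range of [16], together with a polynomially small Debye length.

### 3.2 Application to short-range potentials

When $\varepsilon=0$ there is only one length scale and no singularity to cut off.

**Corollary 4** (Short-range potentials). *Let $f_0$ and $T$ be as in Corollary 3. Let $W_N=\chi_r*\chi_r$ with $r=N^{-\beta}$ and $0<\beta<1/(2d+4)$. Then the conclusion of Corollary 3 holds, and (6) holds with $\delta_N\asymp(Nr^{d+2})^{-1/2}+r^4$.*

## 4 Proof of Theorem 2

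In this section and in Appendices A and B, we write $f,\rho,E$ for $f_\ell,\rho_\ell,E_\ell$. Fix a small $\kappa\in(0,1/4]$. It suffices to prove (6) with $N^{C\kappa}$ in place of $N^\kappa$, where $C$ depends only on $d$ and $n$. Put $L=\ell^{1-n}$ and
$$
(\vartheta,q)=\begin{cases}\big(\ell^{-2}(Nr^{2d})^{-1/2},\ \ell^{-1}r^{-1}\big)&\text{in case (a)},\\[2pt] \big(\ell^{-2}(Nr^d)^{-1/p},\ \ell^{-2}r^{-1-2d/p}\big)&\text{in case (b)}.\end{cases}
$$

**Step 1: decoupling.** Define
$$
\Gamma=-\nabla(Y_\varepsilon*\chi_r),\qquad \bar E=-\nabla W_N*\rho,\qquad e=\bar E-E .
$$
For a continuous vector field $G$, let $\Phi^G_{s,t}$ be the flow generated by the force $\bar E+\chi_r*G$. Let $X^G_t$ be the position component of $\Phi^G_{t,0}$. Let $f^G$ be the transport of $f_0$ by this flow, and $\rho^G$ its spatial density. With $\nu=\mu_N(0)-f_0$, the associated sampling error is
$$
\eta^G(t,x)=\int\Gamma\big(x-X_t^G(z)\big)\,d\nu(z).
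$$
For deterministic $G$, this is a centered average of independent variables.

The interacting system corresponds to the random choice
$$
G=\Gamma*(\rho_N-\rho). \tag{7}
$$
Indeed, $E_N=\bar E+\chi_r*G$ for this choice. Hence $x_i(t)=X^G_t(z_i)$ and $\eta^G=\Gamma*(\rho_N-\rho^G)$.

For any $G$ we write
$$
y(t)=\sup_{s\le t}\|G(s)\|_{\kappa,p},\qquad w(t)=r^{-d/p}y(t).
$$
Young's inequality gives
$$
\|\nabla^a(\chi_r*G)(s)\|_\infty\lesssim r^{-a}w(t),\qquad s\le t,\quad a\ge0. \tag{8}
$$

**Step 2: basic identity.** Define the linear response operator
$$
\mathcal RF(t,x)=-\int_0^t\!\!\int(F\cdot\nabla_vf)\big(s,\Phi_{s,t}(x,v)\big)\,dv\,ds,
$$
and define the remainder $Q$ by
$$
\rho^G-\rho=\mathcal R(\chi_r*G+e)+Q .
$$
Split $\rho_N-\rho=(\rho_N-\rho^G)+(\rho^G-\rho)$ in (7). This gives
$$
G-\Gamma*\mathcal R(\chi_r*G)=\eta^G+\Gamma*\mathcal Re+\Gamma*Q. \tag{9}
$$
The next two steps bound the right side of (9). Step 5 inverts the left side.

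**Step 3: bound the deterministic errors.**

**Lemma 5** (Consistency and linearization). *We have $\|e(t)\|_{C^2}\lesssim b$. If $w(t)\le r$, then*
$$
\|\Gamma*\mathcal Re(t)\|_{\kappa,p}+\|\Gamma*Q(t)\|_{\kappa,p}\lesssim b+N^\kappa q\,\big(y(t)+b\big)^2 .
$$

**Step 4: bound the sampling error.** The event in the next lemma does not depend on $G$. We may therefore apply the lemma to the random field (7).

**Lemma 6** (Uniform law of large numbers). *With overwhelming probability, for all $t\le T$ and all continuous $G$ with $w(t)\le r$,*
$$
\|\eta^G(t)\|_{\kappa,p}\lesssim N^{C\kappa}\big(A+\vartheta\,y(t)+q\,y(t)^2\big),
$$
*where $C$ depends only on $d$.*

**Step 5: invert the linear part.** This is the only step that uses the Penrose condition.

**Lemma 7** (Schauder estimate). *Let $t_1\le T$, and let $G$ be continuous on $[0,t_1]\times\mathbb T^d$ with $y(t_1)<\infty$. If $G-\Gamma*\mathcal R(\chi_r*G)=S$, then*
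$$
y(t_1)\lesssim L^{1+\kappa}\sup_{t\le t_1}\|S(t)\|_{\kappa,p}.
$$

**Step 6: conclude.** We first check that
$$
L\vartheta+L^2q(A+b)\lesssim N^{-c} \tag{10}
$$
for some $c>0$ independent of $\kappa$. Put $\lambda=1-d\beta$. The three terms are comparable to powers of $N$ with the following exponents.

| | $L\vartheta$ | $L^2qA$ | $L^2qb$ |
|---|---|---|---|
| (a) | $(n+1)\gamma+d\beta-\frac12$ | $(2n+1)\gamma-\frac\lambda2$ | $(2n-3)\gamma-\beta$ |
| (b) | $(n+1)\gamma-\frac{\lambda^2}{8d}$ | $(2n+2)\gamma+\frac{\beta\lambda}4-\frac\lambda2$ | $(2n-2)\gamma+\frac{\beta\lambda}4-\beta$ |

The first column is negative by hypothesis. In case (a), the second entry is at most the first, because $d\beta\ge2n\gamma$. In case (b), the second entry is negative because $(2n+2)\gamma<\lambda/8$ and $\beta<1/2$. The last column is negative because $(2n-2)\gamma\le2\beta/3$. This proves (10), which also gives $\delta_N\lesssim N^{-c}\ell r$.

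Now work on the event of Lemma 6, with $G$ given by (7). By (9) and Lemmas 5–7, there is $C_1=C_1(d,n)$ such that, for large $N$ and as long as $w(t)\le r$,
$$
y(t)\le\tfrac12N^{C_1\kappa}L\Big(A+b+\vartheta\,y(t)+q\,\big(y(t)+b\big)^2\Big). \tag{11}
$$

Let $y_*=N^{C_1\kappa}L(A+b)$, and take $\kappa<c/(4C_1)$. Since $G(0)=\eta^0(0)$, Lemma 6 applied to the zero field gives $y(0)\le y_*$.

Suppose that $y(t)\le2y_*$. Then $w(t)/r\le qy(t)=o(1)$ by (10), so (11) applies. By (10) again, it gives $y(t)\le(\frac12+o(1))y_*$. Since $y$ is continuous, we conclude that $y(T)\le y_*$.

Finally, $E_N-E=\chi_r*G+e$. By (8) and Lemma 5,
$$
\sup_{t\le T}\|E_N(t)-E(t)\|_\infty\lesssim N^{C_1\kappa}\delta_N .
$$
The reference field $E$ is uniformly Lipschitz, so Gronwall's inequality gives the same bound for the trajectories. ∎

# Appendix

## A Proof of Main Results

We use the symbols
$$
m_1(k)=\frac{\hat\chi(rk)}{1+\varepsilon^2|k|^2},\qquad m(k)=m_1(k)\hat\chi(rk)\in[0,1].
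$$
Thus $\Gamma*F=-m_1(D)\nabla F$. The operator $m_1(D)$ is convolution with a probability measure. Lemmas 8–10, used below, are in Appendix B.

**Proof of Lemma 5.** Since $\chi$ is radial, $\hat\chi(\xi)^2=1-\sigma|\xi|^2+O(|\xi|^4)$. Therefore
$$
\Big|m(k)-\frac1{1+\ell^2|k|^2}\Big|\le\big|\hat\chi(rk)^2-1\big|\,\varepsilon^2|k|^2+\big|\hat\chi(rk)^2(1+\sigma r^2|k|^2)-1\big|\lesssim\ell^2r^2|k|^4 .
$$
Summing the Fourier series gives
$$
\|e\|_{C^2}\lesssim b\sum_k|k|^7|\hat\rho(k)|\lesssim b .
$$
Differentiating under the integral and using (5), we get $\|\mathcal Re\|_{C^2}\lesssim b$. Hence $\|\Gamma*\mathcal Re\|_{C^1}\lesssim b$.

Put $F=\chi_r*G+e$. The difference $f^G-f$ vanishes initially and solves
$$
\big(\partial_t+v\cdot\nabla_x+(E+F)\cdot\nabla_v\big)(f^G-f)=-F\cdot\nabla_vf .
$$
Integration along the characteristics of $E+F$ gives
$$
Q(t,x)=\int_0^t\!\!\int\Big[(F\cdot\nabla_vf)\big(s,\Phi_{s,t}(x,v)\big)-(F\cdot\nabla_vf)\big(s,\Phi^G_{s,t}(x,v)\big)\Big]dv\,ds .
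$$
By (8), $\|F\|_\infty\lesssim w+b$ and $\|F\|_{C^1}\lesssim(w+b)/r$. By Gronwall's inequality, $|\Phi^G_{s,t}-\Phi_{s,t}|\lesssim w+b$. The mean value theorem and (5) now give
$$
\|Q\|_\infty\lesssim(w+b)^2/r\le r^{-1-2d/p}(y+b)^2 .
$$
The claim follows from (16) in Lemma 8. ∎

**Proof of Lemma 6.** We use Bernstein's inequality in its matrix form [19, Theorem 1.6]. Let $Z_i$ be independent centered $D_1\times D_2$ matrices with $\|Z_i\|\le R$, and suppose that $\|\mathbb EZ_iZ_i^*\|$ and $\|\mathbb EZ_i^*Z_i\|$ are at most $\varsigma^2$. Then
$$
\mathbb P\Big(\Big\|\sum_{i\le N}Z_i\Big\|\ge u\Big)\le(D_1+D_2)\exp\Big(-\frac{u^2/2}{N\varsigma^2+Ru/3}\Big).
$$
When the dimensions are polynomial in $N$, it follows that
$$
\Big\|\frac1N\sum_{i\le N}Z_i\Big\|\le N^\kappa\Big(\frac{\varsigma}{\sqrt N}+\frac RN\Big) \tag{12}
$$
with overwhelming probability.

We also have $\max_i|v_i(0)|\le N^\kappa$ with overwhelming probability, and we work on this event. The smooth averages below are then Lipschitz in their parameters, with constants polynomial in $N$. A union bound over a polynomial net therefore makes (12) uniform in these parameters.

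*The unperturbed flow.* The flow $\Phi^0$ is deterministic, preserves volume, and changes velocities by a bounded amount. Hence $X^0_t(z_i)$ has a bounded density. By (12) and Lemma 8,
$$
\sup_{t\le T}\|\eta^0(t)\|_\infty\lesssim N^\kappa\big(N^{-1/2}\|\Gamma\|_2+N^{-1}\|\Gamma\|_\infty\big)\lesssim N^{2\kappa}A. \tag{13}
$$

Fix $t$ and $G$ with $w=w(t)\le r$. Then $|\Phi^G_{s,0}-\Phi^0_{s,0}|\lesssim w$ for $s\le t$. We must estimate
$$
\eta^G(t,x)-\eta^0(t,x)=\int\varphi\,d\nu,\qquad \varphi(z)=\Gamma\big(x-X^G_t(z)\big)-\Gamma\big(x-X^0_t(z)\big).
$$

*Case (a).* Write $\bar E=-\chi_r*m_1(D)\nabla\rho$. Together with (8), this shows that the derivatives of order $a\ge1$ of both $\bar E$ and $\bar E+\chi_r*G$ are $O(r^{1-a})$. Differentiating the characteristic equations gives the same bounds for both flows. By Lemma 8 and the chain rule,
$$
\|\varphi\|_{C^M}\lesssim r^{-d-1-M}\qquad\text{for every }M .
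$$

Fix an integer $M\ge3/\kappa$. Choose an even $\zeta\in C_c^\infty(\mathbb R^{2d})$ of integral one whose moments of orders $1,\dots,M-1$ vanish. Let $\zeta_\delta$ be its rescaling at length $\delta=rN^{-\kappa}$. Then
$$
\|\varphi-\zeta_\delta*\varphi\|_\infty\lesssim N^{-\kappa M}r^{-d-1}\lesssim N^{-1}.
$$

For small $\kappa$ we have $N\delta^{2d}\ge1$. By (12), with overwhelming probability,
$$
|\zeta_\delta*\nu|\lesssim N^\kappa(N\delta^{2d})^{-1/2}\qquad\text{on }\{|v|\le2N^\kappa\}.
$$
This event does not involve $G$. Outside that set, $\zeta_\delta*\nu=-\zeta_\delta*f_0$, whose $L^1$ norm there is smaller than every power of $N$.

Moreover, $|\varphi(z)|\lesssim y\,(\nabla\Gamma)^*(x-X^0_t(z))$. By volume preservation and Lemma 8,
$$
\int_{|v|\le2N^\kappa}|\varphi|\,dz\lesssim N^{d\kappa}\ell^{-2}(\log N)\,y .
$$
Combining these bounds gives
$$
\|\eta^G(t)-\eta^0(t)\|_\infty\lesssim N^{C\kappa}\vartheta y+N^{-1}.
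$$

*Case (b).* Here $Nr^d$ is a positive power of $N$. Apply (12) to indicators of balls of radius $2r$, on a polynomial net of centers and times. With overwhelming probability, every ball of radius $r$ contains $O(Nr^d)$ of the points $X_t^0(z_i)$, for every $t$. Averaging over such balls gives, for every function $U\ge0$,
$$
\int U\big(x-X_t^0(z)\big)\,d|\nu|(z)\lesssim\Big\|\sup_{|h|\le r}U(\cdot+h)\Big\|_1. \tag{14}
$$

Let $J(t,s,z)$ be the derivative of the position at time $t$ with respect to the velocity at time $s$, along the trajectory $\Phi^0_{\cdot,0}(z)$. It is a deterministic function, bounded and Lipschitz in $(t,s)$. We linearize the characteristic equations, using (8) and $\|\nabla^2\bar E\|_\infty\lesssim1$. This gives
$$
X_t^G(z)-X_t^0(z)=\int_0^tJ(t,s,z)\,(\chi_r*G)\big(s,X_s^0(z)\big)\,ds+O(w^2/r).
$$

For vector fields $U$ on $\mathbb T^d$, define
$$
P_{t,s}(z)U=\nabla\Gamma\big(\cdot-X_t^0(z)\big)\,J(t,s,z)\,(\chi_r*U)\big(X_s^0(z)\big),\qquad \mathcal S_{t,s}=\int P_{t,s}(z)\,d\nu(z).
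$$
Taylor's formula, (14) and Lemma 8 give
$$
\Big\|\eta^G(t)-\eta^0(t)+\int_0^t\mathcal S_{t,s}G(s)\,ds\Big\|_\infty\lesssim\ell^{-2}(\log N)\frac{w^2}r=(\log N)\,qy^2. \tag{15}
$$

The operator $\mathcal S_{t,s}$ does not depend on $G$. By (14), its norm on $L^\infty$ is $O(\ell^{-2}\log N)$. On $L^2$, Lemma 8 and the bounded densities of $X_s^0(z_i)$ and $X_t^0(z_i)$ give
$$
\begin{aligned}
\|P_{t,s}(z)\|&\lesssim\|\nabla\Gamma\|_2\|\chi_r\|_2\lesssim\ell^{-2}r^{-d},\\
\mathbb E\|P_{t,s}(z_i)U\|_2^2&\lesssim\|\nabla\Gamma\|_2^2\|U\|_2^2\lesssim\ell^{-4}r^{-d}\|U\|_2^2,\\
\mathbb E\|P_{t,s}(z_i)^*U\|_2^2&\lesssim\|\chi_r\|_2^2\|\nabla\Gamma\|_1^2\|U\|_2^2\lesssim\ell^{-4}r^{-d}(\log N)^2\|U\|_2^2 .
\end{aligned}
$$
In the last line the star denotes the adjoint.

Compress these operators to the Fourier modes $|k|\le N$. Since $\hat\chi$ decays rapidly and $r\gtrsim N^{-1/2}$, the error is smaller than every power of $N$. Now (12) applies. With overwhelming probability, uniformly in $s\le t\le T$,
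$$
\|\mathcal S_{t,s}\|_{L^2\to L^2}\lesssim N^{2\kappa}\ell^{-2}(Nr^d)^{-1/2}.
$$
By the Riesz–Thorin theorem, the norm on $L^p$ is $O(N^{2\kappa}\vartheta)$. We insert this bound in (15).

*Passage to the Besov norm.* With (13), both cases give the asserted bound for $\|\eta^G(t)\|_p$. We also have $\|\nabla\eta^G\|_\infty\lesssim r^{-d-2}\lesssim N^2$. Splitting the dyadic blocks at $2^j=N^4$ yields
$$
\|\eta^G\|_{\kappa,p}\lesssim N^{4\kappa}\|\eta^G\|_p+N^{-1}.
$$
Since $A\gtrsim N^{-1/2}$, this completes the proof. ∎

**Proof of Lemma 7.** Assume first that $t_1\le H^{-1/2}$. Put $F=\chi_r*G$ and $s_*=\sup_{t\le t_1}\|S(t)\|_{\kappa,p}$. By Lemma 9, the equation reads
$$
G+m_1(D)(\mathcal T+\mathcal B)F=S .
$$
Fix $(t,x)$ and freeze the profile $g=f(t,x,\cdot)$. Then
$$
G+m_1(D)\mathcal T_gF=S_1+m_1(D)S_2,\qquad S_1=S-m_1(D)\mathcal BF,\quad S_2=(\mathcal T_g-\mathcal T)F .
$$

Let
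$$
I(t)=\int_0^t\tau^{\kappa-1}y(t-\tau)\,d\tau,
$$
which is nondecreasing. The function $S_1$ does not depend on the frozen point, and Lemma 9 gives $\|S_1(s)\|_{\kappa,p}\lesssim s_*+I(t)$ for $s\le t$.

The Hessian of a profile has integral zero. Together with (5), this gives
$$
|S_2(t-\tau,x-h)|\lesssim(\tau+|h|)\,\Omega(t-\tau,x-h),
$$
where
$$
\Omega(s,x')=\int_0^s\frac{d\tau'}{\tau'}\int\langle u\rangle^{-d-2}\big|F(s-\tau',x'-\tau'u)-F(s-\tau',x')\big|\,du .
$$
The function $\Omega$ does not depend on the frozen point either. The description of the Besov norm by differences gives $\|\Omega(s)\|_p\lesssim I(s)$.

Apply Lemma 10 and evaluate at $(t,x)$. For $j\ge1$,
$$
|\Delta_jG(t,x)|\lesssim\int_{\tau\le t}\Big(|\tilde\Delta_jS_1|+(\tau+|h|)\,\Omega\Big)(t-\tau,x-h)\,\pi_j(d\tau,dh).
$$
The measure $\pi_j$ has mass $O(1)$ and first moment $O(2^{-j})$. Taking the $L^p$ norm in $x$, we obtain
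$$
\|\Delta_jG(t)\|_p\lesssim2^{-\kappa j}\big(s_*+I(t)\big)+2^{-j}I(t).
$$
Also $\Delta_0G=\Delta_0S$, because $\Gamma$ has mean zero. Thus $y(t)\le Cs_*+CI(t)$.

Choose a constant $\lambda_0$ with $C\int_0^\infty\tau^{\kappa-1}e^{-\lambda_0\tau}d\tau\le1/2$. Multiplying by $e^{-\lambda_0t}$ and taking the supremum gives $y(t_1)\lesssim s_*$.

For general $t_1$, divide $[0,T]$ into $n$ intervals of length $T/n\le H^{-1/2}$. On the interval starting at $t_0$, move the part $s<t_0$ of the integral defining $\mathcal R$ into the source. By Hölder's inequality, (5) and volume preservation,
$$
\Big\|\int(F\cdot\nabla_vf)\big(s,\Phi_{s,t}(\cdot,v)\big)\,dv\Big\|_p\lesssim\|F(s)\|_p .
$$
By (16), the added source has norm $O(\ell^{-1-\kappa}y(t_0))$. The short-time estimate applies with initial time $t_0$. Each interval after the first therefore costs one factor $\ell^{-1-\kappa}$, which proves the lemma. ∎

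## B Proof of Technical Lemmas

**Lemma 8** (Kernel bounds). *We have*
$$
\|\Gamma*U\|_{\kappa,p}\lesssim\ell^{-1-\kappa}\|U\|_p. \tag{16}
$$
*Moreover, for every fixed $K$ in the definition of $F^*$ and every $a\ge0$,*
$$
\|\Gamma\|_2\lesssim\ell^{-2}r^{1-d/2}\log N,\qquad\|\Gamma\|_\infty\lesssim\ell^{-2}r^{1-d},\qquad\|\nabla\Gamma\|_2\lesssim\ell^{-2}r^{-d/2},
$$
$$
\|\nabla^a\Gamma\|_\infty\lesssim r^{-d-1-a},\qquad\|(\nabla\Gamma)^*\|_1+r\|(\nabla^2\Gamma)^*\|_1\lesssim\ell^{-2}\log N .
$$

**Proof.** Since $\langle\ell k\rangle\lesssim\langle\varepsilon k\rangle\langle rk\rangle$ and $\hat\chi$ is a Schwartz function,
$$
|\partial^\alpha m_1(k)|+|\partial^\alpha m(k)|\lesssim|k|^{-|\alpha|}\langle\ell k\rangle^{-2}\langle rk\rangle^{-M} \tag{17}
$$
for all $\alpha$ and $M$. Integration by parts and Poisson summation give, for $j\ge1$,
$$
|\nabla^a\Delta_j\Gamma(x)|\lesssim2^{j(a+1)}\langle\ell2^j\rangle^{-2}\langle r2^j\rangle^{-M}\,\omega_j(x),\qquad \omega_j(x)=2^{jd}\sum_{k\in\mathbb Z^d}\langle2^j(x+k)\rangle^{-d-1}.
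$$
Here $\|\omega_j\|_{p'}\lesssim2^{jd(1-1/p')}$ for $1\le p'\le\infty$, and $\omega_j^*\lesssim\langle r2^j\rangle^{d+1}\omega_j$.

In particular, $2^{\kappa j}\|\Delta_j\Gamma\|_1\lesssim\ell^{-1-\kappa}$, which proves (16). The other bounds follow by summing over $j$ and using $\langle\ell2^j\rangle^{-2}\le\min(1,\ell^{-2}2^{-2j})$. ∎

For a profile $g$ and a vector field $F$ that is Lipschitz in $x$, define
$$
\mathcal T_gF(t,x)=-\int_0^t\frac{d\tau}\tau\int\nabla^2g(u)\,F(t-\tau,x-\tau u)\,du .
$$
The integral converges at $\tau=0$ because $\int\nabla^2g=0$. Set $\mathcal TF(t,x)=(\mathcal T_{f(t,x,\cdot)}F)(t,x)$.

**Lemma 9** (Principal part of the response). *For $t\le\min(T,H^{-1/2})$ we have $\nabla\mathcal R=\mathcal T+\mathcal B$, where*
$$
\|\mathcal BF(t)\|_{\kappa,p}\lesssim\int_0^t\|F(s)\|_{\kappa,p}\,ds .
$$

**Proof.** Let $\xi(\tau)$ be the position component of $\Phi_{t-\tau,t}(x,v)$, lifted to $\mathbb R^d$. Then $\xi(\tau)=x-\tau u$, where
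$$
u=v-\tau\int_0^1(1-\lambda)E\big(t-\lambda\tau,\xi(\lambda\tau)\big)\,d\lambda .
$$
Differentiating the characteristic equation in $v$ gives
$$
|\nabla_vu-\mathrm{Id}|\le\frac{\sinh(\tau\sqrt H)}{\tau\sqrt H}-1\le\frac12 .
$$
Thus $v\mapsto u$ is a diffeomorphism of $\mathbb R^d$, and $u-v=O(\tau)$ in $C^3_{x,v}$. Changing variables, we obtain
$$
\mathcal RF(t,x)=\int_0^t\!\!\int F(t-\tau,x-\tau u)\cdot k_0(t,x,\tau,u)\,du\,d\tau,
$$
where
$$
k_0(t,x,\tau,u)=-\frac{\nabla_vf\big(t-\tau,\Phi_{t-\tau,t}(x,v)\big)}{\det\nabla_vu}.
$$

In the new variables, $\Phi_{t-\tau,t}(x,v)=(x-\tau u,\,u+O(\tau))$ and $\det\nabla_vu=1+O(\tau)$, with errors measured in $C^2_{x,u}$. By (5),
$$
k_0=-\nabla_vf(t,x,u)+\tau k_1,
$$
where $k_0$, $k_1$ and their derivatives in $(x,u)$ up to order two decay rapidly in $u$, uniformly in the other variables.

Now differentiate in $x$. We use
$$
\nabla_x\big[F(t-\tau,x-\tau u)\big]=-\tau^{-1}\nabla_u\big[F(t-\tau,x-\tau u)\big]
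$$
and integrate by parts in $u$. The kernel of $\nabla\mathcal R$ becomes
$$
-\tau^{-1}\nabla_v^2f(t,x,u)+\nabla_uk_1+\nabla_xk_0 .
$$
The first term gives $\mathcal T$. The other two are Lipschitz in $x$, with norms integrable in $u$. Translations and multiplication by Lipschitz functions are bounded for $\|\cdot\|_{\kappa,p}$, which proves the estimate. ∎

**Lemma 10** (Frozen resolvent). *Let $g$ be one of the profiles $f(t_0,x_0,\cdot)$. Suppose that $G,S_1,S_2$ are continuous and*
$$
G+m_1(D)\mathcal T_g(\chi_r*G)=S_1+m_1(D)S_2\qquad\text{on }[0,t]\times\mathbb T^d .
$$
*Then, for $j\ge1$ and uniformly in $g$,*
$$
|\Delta_jG(t,x)|\lesssim\int_{[0,t]\times\mathbb R^d}\big(|\tilde\Delta_jS_1|+|S_2|\big)(t-\tau,x-h)\,\pi_j(d\tau,dh),
$$
*where*
$$
\pi_j=\delta_0(d\tau)\,2^{jd}\langle2^jh\rangle^{-d-2}\,dh+2^{j(d+1)}\langle2^j(\tau,h)\rangle^{-d-3}\,d\tau\,dh .
$$

**Proof.** On the spatial Fourier mode $k\ne0$, the operator $m_1(D)\mathcal T_g(\chi_r*\cdot)$ is convolution in time with the matrix
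$$
\Theta(\tau,k)=m(k)\,\tau\,(k\otimes k)\,\hat g(\tau k)\,\mathbf 1_{\tau\ge0}.
$$
Its Laplace transform is $m\Lambda\Pi$. Here $\Pi=k\otimes k/|k|^2$ is a projection, and
$$
\Lambda(z,k)=|k|^2\int_0^\infty e^{-z\tau}\,\tau\,\hat g(\tau k)\,d\tau=\Lambda_g\big(z/|k|,\,k/|k|\big).
$$

Since $m\in[0,1]$, condition (3) gives $|1+m\Lambda|\ge c_0$ on $\operatorname{Re}z\ge0$. Hence
$$
(\mathrm{Id}+m\Lambda\Pi)^{-1}=\mathrm{Id}-\mathcal M,\qquad \mathcal M=\frac{m\Lambda}{1+m\Lambda}\,\Pi .
$$

By (5), every derivative of $\hat g$ is $O(\langle\xi\rangle^{-d-9})$. Let $1/2\le|k|\le2$. A derivative of $\Lambda$ of order at most $d+3$ in $(z,k)$ is a combination, with bounded coefficients, of integrals
$$
\int_0^\infty e^{-z\tau}\,\tau^{1+a}(\partial^\alpha\hat g)(\tau k)\,d\tau,\qquad a\le d+3 .
$$
Each integrand vanishes at $\tau=0$. Two integrations by parts therefore bound each integral by $C\langle z\rangle^{-2}$.

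The function $\Lambda$ is homogeneous of degree zero in $(z,k)$. So, for fixed $k$, $\mathcal M$ is holomorphic in $\operatorname{Re}z>0$, continuous up to the boundary, and $O(|z|^{-2})$. Its inverse Fourier transform $\varrho(\tau,k)$ along $z=i\omega$ thus vanishes for $\tau<0$. By the derivative bounds, $\varrho$ is integrable in $\tau$. Taking Fourier transforms shows that $(\delta_0-\varrho)*(\delta_0+\Theta)=\delta_0$. Convolution with $\delta_0-\varrho$ therefore solves the equation on each mode.

Let $a_0$ be either $1$ or $m_1$. By (17), homogeneity and the bounds above, the rescaled symbol
$$
(\omega,k)\longmapsto\psi(k)\,a_0(2^jk)\,\mathcal M(i2^j\omega,2^jk)
$$
has derivatives up to order $d+3$ bounded in $L^1(\mathbb R^{1+d})$, uniformly in $j$, $N$ and $g$. Consequently, the space-time kernel of $\Delta_ja_0(D)\varrho$ is bounded by
$$
C\,2^{j(d+1)}\langle2^j(\tau,h)\rangle^{-d-3}.
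$$
Similarly, the spatial kernel of $\Delta_ja_0(D)$ is bounded by $C2^{jd}\langle2^jh\rangle^{-d-2}$. These kernels act on periodic functions by convolution over $\mathbb R^d$. Since $\Delta_j=\Delta_j\tilde\Delta_j$, the lemma follows. ∎

## C Proof of Applications

**Proof of Corollary 3.** Apply Proposition 1 with $m$ large. By Sobolev embedding, Assumption 1 holds on $[0,T_1]$. Let $H$ be the corresponding bound on $\nabla E_\ell$, and put $T=\min(T_1,H^{-1/2})$. Then $n=1$, and the stated conditions on $(\beta,\gamma)$ are those of Theorem 2.

The convergence in Proposition 1, the uniform weighted bounds and interpolation give $\rho_\ell\to\rho$ in $L^\infty([0,T];C^2)$. Hence $E_\ell\to-\nabla\rho$ uniformly. Gronwall's inequality then gives $\Phi_{t,0}\to\Psi_t$ uniformly on $[0,T]\times\mathbb T^d\times\mathbb R^d$. Theorem 2 and the Borel–Cantelli lemma now prove the convergence of the fields and the trajectories.

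Finally, $f(t)$ is the image of $f_0$ under $\Psi_t$, and $\Psi_t$ is Lipschitz uniformly in $t\le T$. Therefore
$$
\mathcal W_1\big(\mu_N(t),f(t)\big)\le\max_{i\le N}\big|(x_i,v_i)(t)-\Psi_t(z_i)\big|+C\,\mathcal W_1\big(\mu_N(0),f_0\big).
$$
The last term tends to zero almost surely by the law of large numbers. ∎

**Proof of Corollary 4.** Here $\ell=\sqrt\sigma\,r$, so $\gamma=\beta$. With $n=1$, condition (a) of Theorem 2 reads $(2d+4)\beta<1$. We have $A\asymp(Nr^{d+2})^{-1/2}$ and $b\asymp r^4$. Both assertions follow from Theorem 2 and Corollary 3. ∎
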